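\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\XX}{\mathcal{X}}

\title[Quasimodes and resonances: an elementary proof]
{Quasimodes and resonances for exponentially decaying perturbations: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gannot's theorem that, for black box operators approaching the Laplacian exponentially fast at infinity, a cluster of real quasimodes is accompanied by at least as many resonances. A resolvent identity reduces the weighted resolvent to the inverse of a matrix of polynomial size. The sign of a logarithmic derivative then bounds the resolvent on the real axis by a power of $1/h$ divided by the distance to the resonances. The exponential resolvent bound in a strip is also recovered, but is not needed for the result on quasimodes.
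\end{abstract}

\maketitle

\section{Introduction}

An accurate real quasimode of a self-adjoint scattering problem forces a resonance to lie nearby. For compactly supported and dilation analytic perturbations of the Laplacian this is the work of Stefanov--Vodev \cite{SV}, Tang--Zworski \cite{TZ} and Stefanov \cite{St99,St05}. Gannot \cite{G}, motivated by Schwarzschild--AdS black holes, extended it to smooth metric and potential perturbations that decay exponentially. The resolvent is then continued, between exponentially weighted spaces, to a strip of width comparable to $h$.

The proof in \cite{G} has three stages. A parametrix with four error terms continues the resolvent. Singular value inequalities, infinite determinants and a minimum modulus estimate bound it exponentially away from its poles. Finally, the semiclassical maximum principle improves this bound on the real axis. The same passage through an exponential bound and the maximum principle is used in the book \cite[Section 7.3]{DZ} and in the recent applications \cite{EK,TT}.

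In this note we prove both theorems of \cite{G}, under the same hypotheses, by a more direct argument. We compare $(P+i)^{-1}$ with its free counterpart. This gives an exact formula for the resolvent in terms of one finite matrix, so the parametrix is not needed and Cramer's rule replaces the theory of infinite determinants. We then pass from this formula straight to the real axis by an elementary lemma on meromorphic functions (Lemma \ref{lem:key}). That lemma replaces both the exponential bound and the semiclassical maximum principle. We include a short proof of the free resolvent estimate as well, so no result on resonances is assumed.

The statement on quasimodes is Theorem \ref{thm:res}, and Corollary \ref{cor:gannot} puts it in the form given in \cite{G}. It is somewhat sharper than the original: the logarithmic factors and the term $e^{-B/h}$ disappear, and the resonances are located near the individual quasimodes. The exponential bound is Theorem \ref{thm:exp}, which is not used afterwards.

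\subsection{Free resolvent}

Throughout, $h>0$ is sufficiently small, constants $C$ are independent of $h$, and $H^2$ carries the semiclassical norm $\sum_{|\beta|\le2}\|(hD)^\beta u\|$. Fix $\gamma>0$ and a smooth function $\varphi\geq0$ on $\RR^n$ equal to $|x|$ for large $|x|$. We write $L^2_\alpha=e^{-\alpha\varphi}L^2$ and $\|u\|_\alpha=\|e^{\alpha\varphi}u\|$, and likewise for the other Hilbert spaces below. The norm of an operator from weight $\alpha$ to weight $\alpha'$ is denoted by $\|\cdot\|_{\alpha\to\alpha'}$. The weighted spaces do not depend on the choice of $\varphi$.

For arbitrary fixed $0<a_0<b_0$ and $0<\epsilon_0<\gamma$, put
\[
\Omega(h)=(a_0,b_0)+i\big((-\gamma+\epsilon_0)h,\,1\big).
\]
Let $P_0=-h^2\Delta$ and $R_0(\lambda)=(P_0-\lambda^2)^{-1}$ for $\Im\lambda>0$. The following estimate is known; a proof using the wave propagator is in \cite[Section 1.1]{G}.

\begin{lem}\label{lem:free}
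The family $R_0(\lambda):L^2_\gamma\to L^2_{-\gamma}$ continues holomorphically to $\Omega(h)$, with norm at most $C/h$.
\end{lem}

\begin{proof}
Let $\|u\|_\gamma=\|v\|_\gamma=1$. The Fourier transform $\hat u(\xi+i\xi')$ is holomorphic for $|\xi'|<\gamma$, and its $L^2(d\xi)$ norm is bounded there by Plancherel's theorem. Suppose that $\Re s\ge1$, $|\Im s|\le\gamma-\epsilon_0/2$ and $\omega\in\mathbb S^{n-1}$. The mean value inequality in $\mathbb C^n$ gives
\[
|\hat u(s\omega)|^2\le C\int_{|\xi'|<\gamma}\int_{|\xi-\omega\Re s|<\epsilon_0/2}|\hat u(\xi+i\xi')|^2\,d\xi\,d\xi'.
\]
For fixed $\xi$, the directions with $|\xi-\omega\Re s|<\epsilon_0/2$ have measure $O(|s|^{1-n})$. Hence $\int|\hat u(s\omega)|^2d\omega\le C|s|^{1-n}$, and the holomorphic function
\[
\Psi(s)=(2\pi)^{-n}s^{n-1}\int_{\mathbb S^{n-1}}\hat u(s\omega)\,\overline{\hat v(\bar s\omega)}\,d\omega
\]
is bounded in this half-strip. Moreover $\int_0^\infty|\Psi|\,ds\le1$, and
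\[
\langle R_0(\lambda)u,v\rangle=\int_0^\infty\frac{\Psi(s)\,ds}{h^2s^2-\lambda^2},\qquad \lambda\in\Omega(h),\ \Im\lambda>0.
\]
Given $x\in(a_0,b_0)$, replace the segment $|s-x/h|\le2$ by the other three sides of the rectangle of depth $\gamma-\epsilon_0/2$ below it. On the new contour $\int|\Psi|\,|ds|\le C$. We also have $|hs-\lambda|\ge h/C$ and $|hs+\lambda|\ge a_0$ there, whenever $\lambda\in\Omega(h)$ and $|\Re\lambda-x|<h$. This gives the continuation and the bound for such $\lambda$. The continuations for different $x$ agree on overlaps, since they agree in the upper half-plane.
\end{proof}

\subsection{Black box model}\label{sec:bb}

We recall the hypotheses of \cite{G}, which follow Sj\"ostrand--Zworski \cite{SZ}. The operator $P=P(h)$ is self-adjoint on
\[
\HH=\HH_{R_0}\oplus L^2(\RR^n\setminus B(0,R_0)),
\]
with domain $\DD$ and graph norm $\|u\|_\DD=\|(P+i)u\|$. A function that is constant near $\overline{B(0,R_0)}$ acts on $\HH_{R_0}$ by that constant. The support of $u\in\HH$ refers to its exterior component. Exterior components of elements of $\DD$ lie in $H^2$, and every $H^2$ function vanishing near $\overline{B(0,R_0)}$ lies in $\DD$. For $u\in\DD$, the exterior component of $Pu$ is obtained from that of $u$ by applying
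\[
Q=-\sum_{i,j}(h\partial_i)a_{ij}(h\partial_j)+V.
\]
The coefficients are real, smooth and bounded with all derivatives, and $(a_{ij})$ is positive definite, all uniformly in $x$ and $h$. For some $\delta>0$,
\begin{equation}\label{eq:decay}
|a_{ij}-\delta_{ij}|+|V|\le Ce^{-(2\gamma+\delta)|x|}.
\end{equation}

The black box is controlled by a self-adjoint reference operator $P^\sharp$ with discrete spectrum. It is obtained by placing a ball $B(0,R_1)$, $R_1>R_0$, in a flat torus, and it agrees with $P$ on elements of $\DD$ with compact support in that ball. It is assumed that, for some $n^\sharp\ge n$,
\begin{equation}\label{eq:weyl}
\rank 1_{[-t,t]}(P^\sharp)\le C(t/h^2)^{n^\sharp/2},\qquad t\ge1.
\end{equation}
The compactness of $1_{B(0,R_0)}(P+i)^{-1}$, also assumed in \cite{G}, will not be needed separately. We take $\varphi=0$ on $B(0,R_1)$.

Two routine consequences will be used. First, $Pv=Qv$ if $v\in H^2$ vanishes near $\overline{B(0,R_0)}$, as one sees by pairing with elements of $\DD$. Second, for each $R'>R_0$,
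\begin{equation}\label{eq:elliptic}
\|u\|_{H^2(|x|>R')}\le C\|u\|_\DD.
\end{equation}
This is the interior elliptic estimate on unit balls in the variable $x/h$, squared and summed. In particular, a function in $C_b^\infty$ that is constant near $\overline{B(0,R_0)}$ acts boundedly on $\DD$, uniformly in $h$.

\begin{rem}
Everything below applies to black boxes on the half-line. One identifies $L^2(0,\infty)$ with the odd functions on $\RR$ and uses even weights and cutoffs.
\end{rem}

\subsection{Meromorphic continuation}

Let $R(\lambda)=(P-\lambda^2)^{-1}$ for $\Re\lambda,\Im\lambda>0$. By self-adjointness,
\begin{equation}\label{eq:sa}
\|R(\lambda)\|_{\gamma\to-\gamma}\le\|R(\lambda)\|\le(2\Re\lambda\,\Im\lambda)^{-1}.
\end{equation}
Both $\HH$ and $L^2(\RR^n)$ are subspaces of $\XX=\HH_{R_0}\oplus L^2(\RR^n)$. We regard all resolvents as operators on $\XX$, extending them by zero on the orthogonal complements, and set
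\[
T=(P+i)^{-1},\qquad T_0=(P_0+i)^{-1},\qquad W=T-T_0.
\]

The argument of Combes--Thomas \cite{CT} shows that, for fixed $\alpha\in\RR$ and all $u\in\XX\cap\XX_\alpha$,
\begin{equation}\label{eq:CT}
\|e^{\alpha\varphi}Tu\|_\DD+\|e^{\alpha\varphi}T_0u\|_{H^2}\le C\|u\|_\alpha.
\end{equation}
Indeed, let $\phi=\alpha\varphi/(1+\varphi/k)$, which is bounded. By \eqref{eq:elliptic}, the first order operator $e^\phi Pe^{-\phi}-P$ has norm $O(h)$ from $\DD$ to $\HH$, uniformly in $k\ge1$. Thus $v=e^\phi Tu$ satisfies $\|v\|_\DD\le\|e^\phi u\|+\frac12\|v\|_\DD$. Letting $k\to\infty$ and taking a weak limit in $\DD$ proves the bound for $T$. The proof for $T_0$ is the same.

The next lemma is the only place where \eqref{eq:decay} and \eqref{eq:weyl} enter. Counting with the harmonic oscillator is an idea taken from \cite{G}.

\begin{lem}\label{lem:W}
We have $\|W\|_{-\gamma\to\gamma}\le C$. For each $t\ge1$ there is a subspace $E\subset\XX_\gamma$, with orthogonal projection $\Pi_E$, such that
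\[
\dim E\le C(t/h)^{n^\sharp},\qquad \|(I-\Pi_E)W\|_{-\gamma\to\gamma}\le C/t.
\]
\end{lem}

\begin{proof}
Take $\chi\in C_c^\infty(B(0,R_1))$ equal to $1$ near $\overline{B(0,R_0)}$, and let
\[
Y=P(1-\chi)-(1-\chi)P_0.
\]
Then $TYT_0=(1-\chi)T_0-T(1-\chi)$, so
\begin{equation}\label{eq:W}
W=T(\chi-YT_0)-\chi T_0.
\end{equation}
Put $\kappa=\delta/2$. As a polynomial of degree two in $hD$, the operator $Y$ has coefficients of size $O(e^{-(2\gamma+\kappa)|x|})$. For the coefficients containing $\nabla a_{ij}$, this follows from \eqref{eq:decay} and the interpolation inequality
\[
|\nabla g(x)|\le C_k\Big(s^{-1}\sup_{B(x,1)}|g|+s^{k-1}\sup_{B(x,1)}|\nabla^kg|\Big),\qquad 0<s\le1,
\]
with $g=a_{ij}-\delta_{ij}$, $s=e^{-\kappa|x|}$ and $k$ large.

Let $u\in\XX$ with $\|u\|_{-\gamma}\le1$. Two applications of \eqref{eq:CT} show that $v=e^{(\gamma+\kappa)\varphi}T(\chi-YT_0)u$ is bounded in $\DD$. Since $\varphi=0$ on the support of $\chi$, formula \eqref{eq:W} becomes
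\[
e^{\gamma\varphi}Wu=\chi v+e^{-\kappa\varphi}w,\qquad w=(1-\chi)v-\chi T_0u,
\]
and $w$ is bounded in $H^2(\RR^n)$ by \eqref{eq:elliptic} and \eqref{eq:CT}. This proves the first assertion. It also shows that
\[
\|P^\sharp\chi v\|+\|(P_0+|x|^2)e^{-\kappa\varphi}w\|\le C.
\]
By the spectral theorem, $\chi v$ is within $C/t$ of $\ran1_{[-t,t]}(P^\sharp)$, and hence of the space $E_1\subset\XX$ obtained by restricting its elements to $B(0,R_1)$. Likewise $e^{-\kappa\varphi}w$ is within $C/t$ of $E_2=\ran1_{[0,t]}(P_0+|x|^2)$. Take $E=e^{-\gamma\varphi}(E_1+E_2)$. The dimension of $E_1$ is bounded by \eqref{eq:weyl}. The eigenvalues of the oscillator are $h(2|\beta|+n)$, $\beta\in\mathbb N_0^n$, so $\dim E_2\le C(t/h)^n$.
\end{proof}

We now reduce $R(\lambda)$ to a matrix, as in the usual proof of the analytic Fredholm theorem \cite[Theorem VI.14]{RS}, keeping track of its size. Sj\"ostrand \cite{Sj} uses a finite rank reduction for a similar purpose in the dilation analytic setting.

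Let $\zeta=\lambda^2+i$, so that $1/2\le|\zeta|\le C$ on $\Omega(h)$. For $\Im\lambda>0$ define
\[
G=(I-\zeta T)^{-1}=I+\zeta R(\lambda),\qquad G_0=(I-\zeta T_0)^{-1}=I+\zeta R_0(\lambda),
\]
and $K=\zeta WG_0$. Then $I-K=(I-\zeta T)G_0$, and therefore
\begin{equation}\label{eq:BS}
G=G_0(I-K)^{-1},\qquad (I-K)^{-1}=(I-\zeta T_0)G=I+\zeta WG.
\end{equation}
Since $W$ maps $\XX$ into $\XX_\gamma$, the operators $I-K$ and $I+\zeta WG$ are also inverse to each other on $\XX_\gamma$.

By Lemmas \ref{lem:free} and \ref{lem:W}, $K$ continues holomorphically to $\Omega(h)$ as an operator on $\XX_\gamma$, with norm at most $C/h$. Taking $t$ to be a large multiple of $1/h$ in Lemma \ref{lem:W}, we arrange that
\[
\nu=\dim E\le Ch^{-2n^\sharp},\qquad \|(I-\Pi_E)K\|_{\gamma\to\gamma}\le1/2\quad\text{on }\Omega(h).
\]
Define holomorphic families on $\Omega(h)$ by
\[
U=\big(I-(I-\Pi_E)K\big)^{-1},\qquad K_E=\Pi_EKU,\qquad Z=(I-K_E)|_E.
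\]
Thus $Z$ is a $\nu\times\nu$ matrix, and $\|U\|$, $\|U^{-1}\|\le2$. We have $(I-K)U=I-K_E$, and $K_E$ takes values in $E$. Hence $I-K$ is invertible exactly when $Z$ is, and in that case
\begin{equation}\label{eq:matrix}
(I-K)^{-1}=U(I+Z^{-1}K_E),\qquad Z^{-1}=U^{-1}(I-K)^{-1}|_E.
\end{equation}

\begin{prop}\label{prop:mero}
The family $R(\lambda):\HH_\gamma\to\HH_{-\gamma}$ continues meromorphically to $\Omega(h)$, with principal parts of finite rank. Its poles are the zeros of $f(\lambda)=\det Z(\lambda)$.
\end{prop}

\begin{proof}
By \eqref{eq:BS}, $f$ has no zeros with $\Im\lambda>0$. The formulas
\begin{equation}\label{eq:R}
R(\lambda)=\zeta^{-1}(G-I),\qquad G=G_0U(I+Z^{-1}K_E)
\end{equation}
give the continuation. Its principal parts have finite rank, and its poles are zeros of $f$. Conversely, wherever $R(\lambda)$ is holomorphic, $I+\zeta WG$ inverts $I-K$ by analytic continuation, so $f(\lambda)\ne0$.
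\end{proof}

These poles are the \emph{resonances}. They lie in $\Im\lambda\le0$. Near a resonance $r$ we write
\begin{equation}\label{eq:laurent}
R(\lambda)=\sum_{j\ge1}A_j(r)(\lambda^2-r^2)^{-j}+\text{holomorphic},
\end{equation}
where the sum is finite. The \emph{multiplicity} of $r$ is $\rank A_1(r)$.

\section{Resolvent estimates}

\subsection{Estimating the determinant}

Put $\tau=\gamma h/6$.

\begin{prop}\label{prop:det}
The family $f(\lambda)R(\lambda)$ is holomorphic in $\Omega(h)$. With $L=Ch^{-2n^\sharp}\log(1/h)$, we have on $\Omega(h)$
\[
|f(\lambda)|\le e^L,\qquad\|f(\lambda)R(\lambda)\|_{\gamma\to-\gamma}\le e^L,
\]
and $|f(\lambda)|\ge e^{-L}$ if $\Im\lambda\ge\tau$.
\end{prop}

\begin{proof}
The norms of $Z$, $K_E$ and $G_0$ are at most $C/h$. We have $|f|\le\|Z\|^\nu$, and the adjugate matrix $fZ^{-1}$ is holomorphic with norm at most $\|Z\|^{\nu-1}$. The upper bounds now follow from \eqref{eq:R}. If $\Im\lambda\ge\tau$, then \eqref{eq:sa}, \eqref{eq:BS} and \eqref{eq:matrix} give $\|Z^{-1}\|\le C/h$, so $|f|\ge(h/C)^\nu$.
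\end{proof}

\subsection{Removing the zeros}

The following is Landau's lemma \cite[Section 3.9]{Ti}. Factorizations of this kind are familiar in resonance theory; see \cite{PZ}.

\begin{lem}\label{lem:landau}
Let $0<\theta<1$, $\theta'=(1+\theta)/2$ and $L\ge1$. Suppose that $f$ is holomorphic in the unit disk, with $|f|\le e^L$ and $|f(0)|\ge e^{-L}$. Let $z_1,\dots,z_k$ be its zeros in $|z|\le\theta'$, repeated according to order. Then $k\le C_\theta L$, and for $|z|\le\theta$,
\[
f(z)=e^{\psi(z)}\prod_{j=1}^k(z-z_j),\qquad|\psi(z)|+|\psi'(z)|\le C_\theta L,
\]
with $\psi$ holomorphic.
\end{lem}

\begin{proof}
Jensen's formula gives $k\log(1/\theta')\le2L$. The quotient $q=f/\prod(z-z_j)$ satisfies $|q(0)|\ge e^{-L}$ and, by the ordinary maximum principle, $|q|\le e^L(1-\theta')^{-k}$. It therefore has a logarithm $\psi$ in $|z|<\theta'$ with $\Re\psi\le C_\theta L$ and $|\psi(0)|\le C_\theta L$. Apply the Borel--Carath\'eodory and Cauchy inequalities.
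\end{proof}

For small $\epsilon>0$, let $\Omega_\epsilon(h)$ be defined like $\Omega(h)$, with $a_0+\epsilon$, $b_0-\epsilon$, $\epsilon_0+\epsilon$ in place of $a_0$, $b_0$, $\epsilon_0$.

\begin{theo}\label{thm:exp}
Let $p>2n^\sharp$ and $\epsilon>0$. There is a constant $A$ such that, for small $h$ and $0<S\le1/2$,
\[
\|R(\lambda)\|_{\gamma\to-\gamma}<e^{Ah^{-p}\log(1/S)}
\]
whenever $\lambda\in\Omega_\epsilon(h)$ is at distance at least $S$ from the resonances in $\Omega(h)$.
\end{theo}

\begin{proof}
If $\Im\lambda\ge\tau$, use \eqref{eq:sa}. Otherwise apply Lemma \ref{lem:landau}, after rescaling, to $f$ on the disk with center $\Re\lambda+i\tau$ and radius $\tau+(\gamma-\epsilon_0)h\le1$. The point $\lambda$ lies in a concentric disk that is smaller by a fixed ratio. Every zero of $f$ is a resonance, so $|f(\lambda)|\ge e^{-CL}S^{CL}$. Now use $\|fR\|_{\gamma\to-\gamma}\le e^L$.
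\end{proof}

This is \cite[Theorem 1]{G}. The statement there mentions only the resonances in $\Omega_\epsilon(h)$, but those on or just outside its boundary must be avoided too.

\section{From quasimodes to resonances}

A quasimode makes the resolvent large at a real point, so we need to know that it can be large there only near a pole. For an $m\times m$ contraction, Davies--Simon \cite{DS} proved that the resolvent on the unit circle is at most $4m/\pi$ divided by the distance to the spectrum; they credit a linear bound with a worse constant to ideas of Nikolski. Lemma \ref{lem:key} is a local statement of this type for meromorphic functions. Its proof borrows the device behind de la Vall\'ee Poussin's zero-free region for the zeta function \cite[Chapter III]{Ti}: all zeros contribute to a logarithmic derivative with the same sign, so all but one may be discarded. The treatment of multiplicities by a projection, and the independence condition in Theorem \ref{thm:res}, are due to Stefanov \cite{St99,St05}.

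In this section we fix $0<a<b$ and define $\Omega(h)$ with $a_0=a/2$, $b_0=2b$ and $\epsilon_0=\gamma/2$.

\subsection{Quasimodes}

If $u\in\DD$ has compact support, then so does $(P-\lambda^2)u$. By analytic continuation,
\begin{equation}\label{eq:left}
R(\lambda)(P-\lambda^2)u=u
\end{equation}
away from the resonances. Inserting \eqref{eq:laurent} gives
\[
A_{j+1}(r)u=A_j(r)(P-r^2)u,\qquad j\ge1.
\]
Such $u$ are dense in $\HH_\gamma$ and the ranges are finite dimensional, so $\ran A_j(r)\subset\ran A_1(r)$ for all $j$. Consequently, if $\Pi$ is an orthogonal projection in $\HH_{-\gamma}$ whose range contains $\ran A_1(r)$, then $(I-\Pi)R(\lambda)$ is holomorphic at $r$.

\subsection{A bound on the real axis}

We write $D(z,d)$ for the open disk with center $z$ and radius $d$.

\begin{lem}\label{lem:key}
Let $L\ge1$ and $0<d\le1$. Let $f,g$ be holomorphic in $D(i,4)$, with $|f|,|g|\le e^L$ and $|f(i)|\ge e^{-L}$. Suppose that $F=g/f$ satisfies $|F(z)|\le1/\Im z$ for $\Im z>0$ and has no poles in $D(0,d)$. Then
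\[
|F(0)|\le CL/d,
\]
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Let $w=F(0)$. We may assume that $|w|\ge9$, and we put $y=9/|w|\le1$. The function $\tilde f=f-g/w=f\,(1-F/w)$ satisfies $|\tilde f|\le e^{L+1}$ and $|\tilde f(i)|\ge e^{-L-1}$. Apply Lemma \ref{lem:landau} on $D(i,4)$, with $\theta=1/2$, to both $\tilde f$ and $f$. Subtracting the logarithmic derivatives and cancelling common zeros, we obtain
\begin{equation}\label{eq:logder}
\frac{F'(iy)}{F(iy)-w}=\sum_\alpha\frac1{iy-\alpha}-\sum_\beta\frac1{iy-\beta}+O(L).
\end{equation}
Here $\alpha$ runs over the solutions of $F(\alpha)=w$ and $\beta$ over the poles of $F$, both in $|z-i|\le3$ and repeated according to order.

Each $\alpha$ has $\Im\alpha\le1/|w|<y$. Thus
\[
\Re\frac{i}{iy-\alpha}=\frac{y-\Im\alpha}{|iy-\alpha|^2}>0,
\]
and the solution $\alpha=0$ contributes $1/y$. There are $O(L)$ poles $\beta$. They satisfy $\Im\beta\le0$, so $|iy-\beta|\ge|\beta|\ge d$. Finally, Cauchy's inequality on $D(iy,y/2)$ gives $|F'(iy)|\le4/y^2$, while $|F(iy)-w|\ge8/y$. The left side of \eqref{eq:logder} therefore has modulus at most $1/(2y)$.

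Multiplying \eqref{eq:logder} by $i$ and taking real parts yields
\[
\frac1y\le\frac1{2y}+\frac{CL}d.
\]
Since $|w|=9/y$, this proves the lemma.
\end{proof}

\begin{prop}\label{prop:real}
Let $x\in[a,b]$ and $0<d\le\tau$. Let $\Pi$ be an orthogonal projection in $\HH_{-\gamma}$ whose range contains $\ran A_1(r)$ for every resonance $r\in D(x,d)$. Then
\[
\big\|(I-\Pi)R(\lambda)|_{\lambda=x}\big\|_{\gamma\to-\gamma}\le CL/d,
\]
with $L$ as in Proposition \ref{prop:det}.
\end{prop}

\begin{proof}
For unit vectors $u\in\HH_\gamma$ and $v\in\HH_{-\gamma}$, put
\[
F(z)=a\tau\,\big\langle(I-\Pi)R(x+\tau z)u,v\big\rangle_{\HH_{-\gamma}},\qquad z\in D(i,4).
\]
The points $x+\tau z$ lie in $\Omega(h)$. The function $F$ has no poles in $D(0,d/\tau)$, and \eqref{eq:sa} gives $|F(z)|\le1/\Im z$ for $\Im z>0$. Proposition \ref{prop:det} supplies the remaining hypotheses of Lemma \ref{lem:key}, with denominator $f(x+\tau z)$. Hence $|F(0)|\le CL\tau/d$.
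\end{proof}

\subsection{Lower bounds on the number of resonances}

\begin{theo}\label{thm:res}
Let $P(h)$ satisfy the hypotheses of Section \ref{sec:bb}. Fix $p>2n^\sharp$, $0<a<b$ and a compact set $\Sigma\subset\RR^n$. There is $h_1>0$ such that the following holds for $0<h<h_1$.

Let $\lambda_1,\dots,\lambda_m\in[a,b]$, and let $u_1,\dots,u_m\in\DD$ be unit vectors supported in $\Sigma$. Suppose that, for some $\rho\ge0$ and $\eta>0$,
\begin{enumerate}
\item $\|(P-\lambda_j^2)u_j\|\le\rho$ for each $j$;
\item any $v_1,\dots,v_m\in\HH$ with $\|u_j-v_j\|<\eta$ for each $j$ are linearly independent.
\end{enumerate}
If $d>0$ and $h^{-p}\rho/\eta\le d\le h$, then $\bigcup_jD(\lambda_j,d)$ contains at least $m$ resonances, counted with multiplicity.
\end{theo}

\begin{proof}
Choose $\varphi$ to vanish on $\Sigma$ as well, so that $e^{\gamma\varphi}$ acts as the identity on $u_j$ and on $(P-\lambda_j^2)u_j$. Put $d'=\min(d,\tau)$, and note that $d'\ge d/C$. Let $\Pi$ be the orthogonal projection in $\HH_{-\gamma}$ onto the sum of the spaces $\ran A_1(r)$, over all resonances $r\in\bigcup_jD(\lambda_j,d')$. It suffices to prove that $\rank\Pi\ge m$.

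Apply $I-\Pi$ to \eqref{eq:left} with $u=u_j$, and let $\lambda\to\lambda_j$. Proposition \ref{prop:real} gives
\[
\|u_j-e^{-\gamma\varphi}\Pi u_j\|=\|(I-\Pi)u_j\|_{-\gamma}\le CL\rho/d'\le CLh^p\eta.
\]
Since $p>2n^\sharp$, we have $Lh^p\to0$, so the right side is less than $\eta$ for small $h$. By (2), the vectors $e^{-\gamma\varphi}\Pi u_j$ are linearly independent. Hence $\rank\Pi\ge m$.
\end{proof}

We finish by recovering the formulation of \cite[Theorem 2]{G}.

\begin{cor}\label{cor:gannot}
Fix $p>2n^\sharp$, $0<a<b$, a compact set $\Sigma$, and constants $N\ge0$ and $M,B,C_0>0$. Let $[a(h),b(h)]\subset[a,b]$. Suppose that $m(h)$ unit vectors $u_j\in\DD$ supported in $\Sigma$ satisfy \textup{(1)} and \textup{(2)}, with $\lambda_j>0$ and
\[
\lambda_j^2\in[a(h),b(h)],\qquad\eta=h^N/M,\qquad\rho\le h^{p+N+1}/\log(1/h).
\]
Put $c(h)=\max\big(C_0BM\rho\,h^{-p-N-1},\,e^{-B/h}\big)$. Then for small $h$ there are at least $m(h)$ resonances $r$, counted with multiplicity, such that
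\[
r^2\in[a(h)-c(h),\,b(h)+c(h)]-i[0,c(h)].
\]
\end{cor}

\begin{proof}
Let $d=\min\big(h,\,c(h)/(2\sqrt b+1)\big)$. For small $h$,
\[
h^{-p}\rho/\eta\le\min\Big(\frac{Mh}{\log(1/h)},\ \frac{h\,c(h)}{C_0B}\Big)\le d.
\]
Apply Theorem \ref{thm:res} on $[\sqrt a,\sqrt b]$. A resonance $r\in D(\lambda_j,d)$ satisfies $|r^2-\lambda_j^2|\le c(h)$ and $\Im(r^2)\le0$.
\end{proof}

\begin{rem}
The rectangle in \cite{G} has $c(h)\log(1/h)$ in place of $c(h)$ in the real direction, so it contains ours. Since the interval there contains $\lambda_j^2$, we have read the rectangle in the variable $\lambda^2$. If instead $\lambda_j\in[a(h),b(h)]$, the same proof with $d=\min(h,c(h))$ places $r$ itself in the rectangle.

The exponent $p$ is left unspecified in the statements of \cite{G}. The determinant estimate there yields $p=3n^\sharp+3$, which lies in our range $p>2n^\sharp$. We have not tried to reach the exponent $p=n^\sharp$ that is known for compactly supported and dilation analytic perturbations \cite{St05}.
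\end{rem}

\end{document}
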